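\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}

\begin{document}
\title{First order transition of low temperature plaquette models in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin plaquette models are short range ferromagnets with glassy dynamics and trivial thermodynamics in zero field. Duality and simulations suggest that a weak magnetic field, or a weak attraction between two replicas, creates a line of first order transitions extending to zero temperature. We prove this conjecture in every dimension $d\ge2$, for a class containing the triangular, square and square pyramid models. At low temperature the magnetisation jumps from almost $0$ to almost $1$ exactly on the self-dual line, and so does the overlap of two coupled replicas. The proof isolates interfaces by screening sets and estimates their weight by transfer operators on thin strips.
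\end{abstract}
\maketitle

\section{Introduction}

A basic question about the glass transition is whether the slowing down of a supercooled liquid is accompanied by a thermodynamic singularity. Mean field theory suggests looking for one by adding a weak attraction between two copies, or \emph{replicas}, of the system. Franz and Parisi \cite{FP} predicted that the overlap of the copies then jumps along a line of first order transitions. It is not clear a priori that this prediction survives for short range interactions in finite dimension.

Plaquette models are the simplest lattice glasses on which the question can be posed. Their energy counts the \emph{defects}, that is, the translates of a fixed shape on which the product of the spins is $-1$. The main examples are the triangular plaquette model (TPM) \cite{NM}, the square plaquette model (SPM), and the three dimensional square pyramid model (SPyM) \cite{TJG}. In zero field the Gibbs measure is known to be unique at every temperature for the SPM \cite{FS}, for the TPM \cite{CFMT}, and for the higher dimensional versions of the TPM \cite{BHM}.

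In a field $h$ these models are self-dual on the line $\sinh\beta\sinh h=1$. Simulations by Heringa, Bl\"ote and Hoogland \cite{HBH} and by Sasa \cite{Sa} indicate a first order transition on the low temperature part of this line. Garrahan \cite{Ga} observed that two coupled replicas are equivalent to one system in a field. He concluded that the TPM should have a Franz--Parisi transition at arbitrarily low temperature, although it has no ideal glass transition. This picture has been confirmed numerically for the TPM and the SPyM \cite{TJG}, and on Bethe lattices \cite{BRTT}. Duality locates the transition if there is exactly one, but says nothing about its existence. To our knowledge, existence has not been proved for any of these models on $\bbZ^d$.

The usual methods do not apply directly. The critical field is of order $e^{-\beta}$, too weak to stabilise a ground state by a standard low temperature expansion. No spin symmetry relates the two phases. There is no large number of states as in \cite{KS}, and no long range as in \cite{LMP}. Moreover, for other multispin ferromagnets a transition in nonzero field is known to be impossible \cite{LR}.

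In this paper we prove the conjectured transition for the model in a field (Theorem \ref{thm1}) and for coupled replicas (Theorem \ref{thm2}).

We build on two ideas of Chleboun, Faggionato, Martinelli and Toninelli \cite{CFMT}. The first is that of a \emph{screening set}: a region whose partition function barely depends on the boundary condition, and which therefore decouples its two sides. The second is their bound on the cycles of the high temperature expansion, obtained by Jensen's inequality from many subsets each of which determines the cycle. They use these ideas to prove uniqueness in zero field. We use them to prove non-uniqueness: the first cuts an interface out of the system, and the second shows that the interface has a positive tension. The main new ingredient is an operator inequality (Lemma \ref{lem:row}) which excludes intermediate values of the local magnetisation. It is a quantitative form of the incompatibility of order and disorder variables \cite{KC}. The final contour argument uses upper bounds on partition functions in terms of the pressure, in the spirit of \cite{Za}.

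\section{Notation and Models}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\vec e_1,\dots,\vec e_d$ for the standard basis. Distance, adjacency and connectedness in $\bbZ^d$ refer to the $\ell_\infty$ norm. For $\s\in\{-1,1\}^{\bbZ^d}$ and finite $V$, put
\[
[\s]_V=\prod_{v\in V}\s_v,\qquad M(V)=\frac1{|V|}\sum_{v\in V}\s_v,\qquad \xi_v=\frac{1-\s_v}2 .
\]
We call $M(V)$ the magnetisation of $V$. Let $\sH(x)=-x\log x-(1-x)\log(1-x)$. For $x\le1/2$, a set of size $k$ has at most $e^{k\sH(x)}$ subsets of size at most $xk$. The positive constants $C,c,c_0,c_1$ depend only on $d$. The symbol $o(1)$ refers to $\beta\to\infty$, with all accuracy parameters fixed.

\subsection{Finite volume Gibbs measures}
Let $d\ge2$ and fix a fundamental plaquette $B_*$ such that
\begin{equation}\label{eq:B}
\{0,\vec e_1,\dots,\vec e_d\}\subset B_*\subset\{0,1\}^d .
\end{equation}
The plaquettes are the sets $B_v=v-B_*$. The defect variable $s_v\in\{0,1\}$ is
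\[
s_v=\frac{1-[\s]_{B_v}}2\equiv\sum_{b\in B_*}\xi_{v-b}\pmod 2 .
\]
The formal Boltzmann weight is $\exp\bigl(\frac\beta2\sum_v[\s]_{B_v}+\frac h2\sum_v\s_v\bigr)$. For finite $E$, the Gibbs measure $\mu_E^+$ gives to each configuration equal to $1$ outside $E$ the probability
\[
Z_E^{-1}\exp\Bigl(-\beta\sum_vs_v-h\sum_v\xi_v\Bigr).
\]
The pressure $f(\beta,h)=\lim|\Lambda|^{-1}\log Z_\Lambda$, with the limit taken along cubes, is convex and nonnegative. For a translation invariant Gibbs measure $\mu$ we put $m(\mu)=\mu(\s_0)$ and $\rho(\mu)=\mu(s_0)$. We use two standard facts.
\begin{enumerate}[(F1)]
\item For $h\ge0$, the correlations $\mu_E^+([\s]_V)$ decrease as $E$ increases. The limit $\mu^+$ is a translation invariant mixing Gibbs measure, and it maximises every correlation $\mu([\s]_V)$ among Gibbs measures \cite{Sl}.
\item For every translation invariant Gibbs measure, $\bigl(-\rho,-\frac{1-m}2\bigr)$ is a subgradient of $f$. Every one sided partial derivative of $f$ is attained in this way. The analogous statement holds for any finite range interaction \cite{Is}.
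\end{enumerate}

Define dual parameters by $e^{-\beta^*}=\tanh(h/2)$ and $e^{-h^*}=\tanh(\beta/2)$. The next lemma is classical, and is proved in the appendix for completeness.

\begin{lemma}\label{lem:basic}
Let $\beta,h>0$.
\begin{enumerate}[(i)]
\item For finite $E$ and any values of the spins outside $E$,
\[
\sum_{\s_E}\exp\Bigl(-h\sum_{v\in E}\xi_v-\beta\sum_{v:\,B_v\cap E\ne\emptyset}s_v\Bigr)\le Z_E\le e^{f(\beta,h)|E|}.
\]
\item If $E$ is finite and $B_v\subset E$ for all $v\in F$, then
\[
2^{-|E|}\sum_{\s_E}\prod_{u\in E}\bigl(1+\tanh\tfrac h2\,\s_u\bigr)\prod_{v\in F}\bigl(1+\tanh\tfrac\beta2\,[\s]_{B_v}\bigr)=Z_{-F}(\beta^*,h^*).
\]
Consequently
\begin{equation}\label{eq:dual}
f(\beta,h)=f(\beta^*,h^*)+\log\frac{(1+e^{-\beta})(1+e^{-h})}2 .
\end{equation}
\end{enumerate}
\end{lemma}

\subsubsection{Specific models}
In suitable lattice coordinates, the TPM has $B_*=\{0,\vec e_1,\vec e_2\}$, the SPM has $B_*=\{0,1\}^2$, and the SPyM has $B_*=\{0,\vec e_1,\vec e_2,\vec e_1+\vec e_2,\vec e_3\}$. Condition \eqref{eq:B} also covers the simplex and hypercubic plaquettes in every dimension $d\ge2$.

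\section{Main results}

\subsection{The transition in a field}
The self-dual field is $h_c(\beta)=\log\coth(\beta/2)\sim2e^{-\beta}$. Equivalently, $\sinh\beta\sinh h_c=1$.

\begin{maintheorem}\label{thm1}
Assume \eqref{eq:B} and $d\ge2$. For all large $\beta$, the function $f(\beta,\cdot)$ is not differentiable at $h_c(\beta)$. At this field there are translation invariant Gibbs measures $\mu^+$ and $\mu^-$ such that, as $\beta\to\infty$,
\[
m(\mu^+)\to1,\qquad m(\mu^-)\to0,\qquad e^\beta\rho(\mu^+)\to0,\qquad e^\beta\rho(\mu^-)\to1 .
\]
Every translation invariant Gibbs measure has $m\ge m(\mu^+)$ if $h>h_c(\beta)$, and $m\le m(\mu^-)$ if $h<h_c(\beta)$.
\end{maintheorem}

\subsection{Coupled replicas}
Consider pairs $(\s,\s')$ with formal weight
\[
\exp\Bigl(\frac\beta2\sum_v\bigl([\s]_{B_v}+[\s']_{B_v}\bigr)+\frac\lambda2\sum_v\s_v\s'_v\Bigr).
\]
Let $f_2(\beta,\lambda)$ be the pressure of this weight. The \emph{overlap} of a translation invariant measure is the mean of $\s_0\s_0'$.

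\begin{maintheorem}\label{thm2}
Assume \eqref{eq:B} and $d\ge2$, and let $\lambda_c=2h_c(\beta)$. For all large $\beta$, the function $f_2(\beta,\cdot)$ is not differentiable at $\lambda_c$. At $\lambda_c$ there are translation invariant Gibbs measures with overlaps $q^+=1-o(1)$ and $q^-=o(1)$. Every translation invariant Gibbs measure has overlap at least $q^+$ if $\lambda>\lambda_c$, and at most $q^-$ if $\lambda<\lambda_c$.
\end{maintheorem}

\subsection{Summary}
Two phases coexist on the self-dual line. One is close to the all plus ground state. The other has asymptotically the magnetisation and defect density of the zero field model. All but $o(1)$ of the increase of the magnetisation between $h=0$ and $h=\infty$ takes place at $h_c$. The condition $d\ge2$ is necessary, since the Ising chain is self-dual and has no transition.

We do not exclude further jumps of total size $o(1)$ away from the line. We also do not study the critical endpoint, or the quenched coupling of \cite{JG}.

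\section{Proof of Theorem \ref{thm1}}

From now on $h=h_c(\beta)$ and $f=f(\beta,h_c(\beta))$. We put
\[
p=e^{-\beta}=\tanh\frac h2,\qquad t=e^{-h}=\tanh\frac\beta2=\frac{1-p}{1+p}\le e^{-2p}.
\]
The weight of a configuration is $\prod_vp^{s_v}t^{\xi_v}$. Each factor can be rewritten as
\begin{equation}\label{eq:weight}
p^{s_v}t^{\xi_v}=\pi(s_v)\,g(\s_v),\qquad \pi(s)=\frac{1+t(-1)^s}2,\qquad g(\s)=1+p\s .
\end{equation}
Notice that $\pi$ is a probability on $\{0,1\}$.

\subsection{The cost of mixed cubes}
We need to modify the weights \eqref{eq:weight} outside a given region.

\begin{definition}
A \emph{weighted system} assigns to each site $v$ a probability $\pi_v$ on $\{0,1\}$ and a function $g_v\ge0$ on $\{-1,1\}$, subject to two conditions. First, each site is either \emph{active}, meaning $(\pi_v,g_v)=(\pi,g)$, or \emph{passive}, meaning $g_v\le1$. Second, outside a finite set, $\pi_v(0)=1$ and $g_v$ is the indicator of $\s_v=1$.

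We write $A$ for the set of active sites and $\partial A$ for the active sites adjacent to a passive one. For an event $\mathcal E$ we put
\[
\cZ(\mathcal E)=\sum_{\s\in\mathcal E}\prod_v\pi_v(s_v)g_v(\s_v).
\]
\end{definition}

Fix the scales
\[
J=\lfloor\beta/100\rfloor,\qquad R=2^{4J},\qquad W=R^4 ,
\]
so that $\beta=o(R)$ and $pW=o(1)$. An \emph{$i$-segment} of length $w$ is a set of $w$ consecutive sites in direction $\vec e_i$ whose $i$-th coordinates fill $kw+[w]$ for some $k\in\bbZ$. A box is \emph{aligned} if it is a union of cubes $Wx+[W]^d$. If $V$ is a union of $1$-segments $I$ of length $W$, its \emph{order parameter} is
\[
\Phi(V)=\frac1{|V|}\sum_{I\subset V}\Bigl(\sum_{u\in I}\s_u\Bigr)^+\in[0,1].
\]
Clearly $M(V)\le\Phi(V)\le(1+M(V))/2$.

For $\e\in(0,1/4]$ we call $V$ \emph{$\e$-mixed} if $\e\le\Phi(V)\le1-\e$. Let $L_\e$ be the largest power of two not exceeding $\e/(80dp)$. An \emph{$\e$-cube} is an aligned cube of side $L_\e$.

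\begin{proposition}\label{prop:cost}
For every $\e\in(0,1/4]$ there is $c_\e>0$ such that the following holds for large $\beta$. For any weighted system and any family $\cF$ of disjoint $\e$-cubes contained in $A$,
\[
\cZ(\text{all cubes of $\cF$ are $\e$-mixed})\le\exp\Bigl(o(1)\bigl(p|A|+|\partial A|\bigr)-c_\e p^{1-d}|\cF|\Bigr).
\]
The term $o(1)$ does not depend on the system or on $\cF$.
\end{proposition}

The proof is given in Section \ref{sec:cost}. We first draw a consequence. Let $\mu^-$ be a translation invariant Gibbs measure attaining the left derivative of the pressure in $h$. Write $m^\pm=m(\mu^\pm)$ and $\rho^\pm=\rho(\mu^\pm)$.

\begin{lemma}\label{lem:rel}
We have $\rho^\pm/p=1-m^\pm+o(1)$ and $m^++m^-=1+o(1)$. In particular $m^+\ge\frac12-o(1)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:cost} with $\cF=\emptyset$ and $A$ a large cube. Making the surrounding sites passive changes the partition function only by a surface term. Hence $0\le f(\beta,h_c(\beta))=o(p)$.

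For fixed $u\ne0$ we have $h_c(\beta+u)-h_c(\beta)=2p(e^{-u}-1)+o(p)$. Comparing these two self-dual points by (F2) gives
\[
o(p)\ge-u\rho^\pm+p(1-e^{-u})(1-m^\pm).
\]
Use both signs of $u$, and let first $\beta\to\infty$ and then $u\to0$. This proves the first assertion.

Next take the left derivative of \eqref{eq:dual} in $h$ at $h_c$. We have $d\beta^*/dh=-1/\sinh h$ and $\sinh h_c=2p/(1-p^2)$. By (F1) and (F2), the right derivative of the pressure in $\beta$ is $-\rho^+$. Therefore
\[
-\frac{1-m^-}2=\frac{(1-p^2)\rho^+}{2p}-\frac{1-p}2 .
\]
Thus $m^-=\rho^+/p+o(1)=1-m^++o(1)$. Finally $m^+\ge m^-$ by (F1).
\end{proof}

It remains to prove that $m^+\to1$.

\subsection{Screening sets}
The next lemma is the averaging argument of \cite{CFMT} in abstract form. We write $|\cdot|$ for the Hamming weight.

\begin{lemma}\label{lem:av}
Let $\mathcal K$ be a finite set, and let $\psi_1,\dots,\psi_n:\mathcal K\to\{0,1\}^k$ be maps that are at most $q$-to-one. For $u\in(0,1)$,
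\[
\sum_{\alpha\in\mathcal K}u^{|\psi_1(\alpha)|+\dots+|\psi_n(\alpha)|}\le q\,(1+u^n)^k .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality each summand is at most $\frac1n\sum_yu^{n|\psi_y(\alpha)|}$. For each $y$, the sum over $\alpha$ of $u^{n|\psi_y(\alpha)|}$ is at most $q(1+u^n)^k$.
\end{proof}

It follows that, in zero field, a slab much thicker than $1/p$ is a screening set.

\begin{lemma}\label{lem:screen}
Let $\cS$ be a box with one side $n$ and all other sides $k\ge n$. Let $\mathcal P$ be any set of sites $v$ such that $B_v\cap\cS\ne\emptyset$. For all values of the spins outside $\cS$,
\[
2^{-|\cS|}\sum_{\s_\cS}\prod_{v\in\mathcal P}2\pi(s_v)\le\exp\bigl(Cnk^{d-2}+k^{d-1}t^n\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\cS=[k]^{d-1}\times[n]$. Expand the product of the factors $1+t[\s]_{B_v}$ and sum over $\s_\cS$. The result is at most $\sum_\alpha t^{|\alpha|}$, where $\alpha:[k+1]^{d-1}\times[n+1]\to\{0,1\}$ ranges over the \emph{cycles}, that is, the solutions of
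\[
\sum_{b\in B_*}\alpha(u+b)\equiv0\pmod2\qquad\text{for all }u\in\cS .
\]
For $y\in[n]$, let $\psi_y(\alpha)$ be the restriction of $\alpha$ to $[k]^{d-1}\times\{y\}$. Call a site lateral if one of its first $d-1$ coordinates equals $k+1$.

The values at the lateral sites, together with $\psi_y(\alpha)$, determine $\alpha$. Indeed, take the sites $u$ of each layer in decreasing lexicographic order. By \eqref{eq:B}, the equation at $u$ determines $\alpha(u+\vec e_d)$ when we move up from layer $y$, and $\alpha(u)$ when we move down. There are at most $Cnk^{d-2}$ lateral sites, so Lemma \ref{lem:av} gives the bound.
\end{proof}

\subsection{Contours}
Fix a small $\eta>0$ and then a large integer $K$. Let $n$ be the smallest power of two with $pn\ge\log(1/\eta)$, and put $\ell=Kn$. Then
\begin{equation}\label{eq:n}
t^n\le\eta^2,\qquad 1\le pn\le2\log(1/\eta).
\end{equation}
A \emph{block} is a cube $Q=\ell x+[\ell]^d$. Distances between blocks are measured between their indices $x$. Let $\hat Q$ be the union of $Q$ and its adjacent blocks.

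\begin{definition}
A block $Q$ is \emph{plus} if $\Phi(\hat Q)>1-\eta$, and \emph{neutral} if $\Phi(\hat Q)<\eta$. In these two cases it is \emph{good}, and otherwise it is \emph{bad}. A \emph{contour} is a connected component of the set of blocks within distance $3$ of a bad block. We write $\G_r$ for the union of the contours of diameter at least $r$.
\end{definition}

We assume $\eta<3^{-d}/2$. Then every block inside $\hat Q$ has $\Phi>1/2$ if $Q$ is plus, and $\Phi<1/2$ if $Q$ is neutral. In particular, adjacent good blocks have the same type.

\begin{lemma}\label{lem:bad}
Let $K$ be large enough in terms of $\eta$, and let $\beta$ be large. If $Q$ is bad, then for $\e=1/4$ or $\e=\eta/4$ the set $\hat Q$ contains a family $\cF$ of disjoint $\e$-mixed $\e$-cubes such that
\[
c_\e p^{1-d}|\cF|\ge c_0\,\eta^{1-1/d}\ell^{d-1}.
\]
\end{lemma}

\begin{proof}
Translating an $\e$-cube by $W\vec e_i$ changes its order parameter by $o(1)$. So if an aligned box contains an $\e$-cube with $\Phi\ge\e$ and one with $\Phi\le1-\e$, it contains an $\e$-mixed $\e$-cube.

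Partition $\hat Q$ into $k^d$ cells of side $L_{1/4}$. Notice that $k\ge p\ell\ge K$.

Suppose first that at least $\eta k^d/4$ cells are $\eta/4$-mixed. Each of them contains an $\eta/4$-mixed $\eta/4$-cube. For this family $p^{1-d}|\cF|\ge\eta K\ell^{d-1}/4$, which is enough when $K$ is large.

Otherwise, the fraction of cells with $\Phi>1/2$ differs from $\Phi(\hat Q)$ by at most $\eta/2$. It therefore lies in $[\eta/2,1-\eta/2]$. A subset $U$ of $[k]^d$ with $|U|\le k^d/2$ is joined to its complement by at least $|U|^{1-1/d}$ nearest neighbour edges \cite{BL}. Hence there are $c\,\eta^{1-1/d}k^{d-1}$ disjoint pairs of cells sharing a face, with $\Phi>1/2$ on one cell and $\Phi\le1/2$ on the other. Each pair contains a $1/4$-mixed $1/4$-cube.
\end{proof}

For a finite contour $\Delta$, let $\bar\Delta$ be the union of $\Delta$ and the finite components of its complement. The following geometric facts are proved in the appendix.

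\begin{lemma}\label{lem:label}
\begin{enumerate}[(i)]
\item If all contours are finite, then any two blocks that lie in no $\bar\Delta$ are good and have the same type.
\item Suppose that $\s$ has finitely many minus spins, and let $r\ge1$. The blocks outside $\G_r$ can be labelled plus or neutral with the following properties. All but finitely many labels are plus. Blocks with different labels are at distance at least $4$. Every block adjacent to $\G_r$ is good, and its label is its type.
\end{enumerate}
\end{lemma}

Next we surround each good block $Q$ by $2d$ \emph{walls}. For each face of $Q$, consider the third of $\hat Q$ lying beyond that face. By averaging, it contains a slab parallel to the face, with transverse sides $3\ell$, of the following kind.
\begin{itemize}
\item If $Q$ is plus, the slab has thickness $1$, and at most a fraction $3\eta$ of its spins are minus.
\item If $Q$ is neutral, the slab is aligned, has thickness $n$, and has $\Phi\le3\eta$.
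\end{itemize}
These slabs are the walls of $Q$. Let $Q^\bullet\subset\hat Q$ be the union of the walls and of the box that they enclose. That box contains $Q$.

\begin{proposition}\label{prop:peierls}
Fix $\eta$ small enough and then $K$ large enough. There is $\tau=\tau(\beta)\to\infty$ such that the following holds for large $\beta$. For $\Lambda=[N\ell]^d$, $r\ge1$ and any set $\G$ of blocks,
\[
\mu^+_\Lambda(\G_r=\G)\le\exp\bigl(\omega_NN^d-\tau|\G|\bigr),
\]
where $\omega_N$ does not depend on $\G$ and tends to $0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
We may assume that the event is nonempty, so that $\G$ lies within distance $4$ of the blocks of $\Lambda$. Put $X=\ell^{d-1}|\G|$. Terms $O(N^{d-1})$ may depend on $\beta,\eta$ and $K$. A \emph{boundary block} is a block outside $\G$ that is adjacent to $\G$. There are at most $3^d|\G|$ boundary blocks.

\smallskip\noindent
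$\bullet$ \emph{Step 1: fixing the data.}
The set $\G$ contains at least $7^{-d}|\G|$ bad blocks. Discard the $O(N^{d-1})$ of them for which $\hat Q\not\subset\Lambda$. Among the others, keep a fraction at least $3^{-d}/2$ having disjoint sets $\hat Q$ and the same value of $\e$ in Lemma \ref{lem:bad}. We obtain a family $\cF$ of disjoint $\e$-mixed $\e$-cubes with
\begin{equation}\label{eq:F}
c_\e p^{1-d}|\cF|\ge c_1\eta^{1-1/d}X-O(N^{d-1}).
\end{equation}
We take a union bound over $\e$, $\cF$, the labels, the walls of the boundary blocks, and the spins on the walls of the plus boundary blocks. The spins have at most $e^{C\sH(3\eta)X}$ choices. All the other data have at most $\ell^{C(\eta,K)|\G|}=e^{o(1)X}$ choices. Fix the data from now on.

Let $C_+$ be the union of the walls of the plus boundary blocks. Let $E_+$ be the union of all blocks labelled plus and of the sets $Q^\bullet$ for plus boundary blocks $Q$. Define $C_0$ and $E_0$ in the same way for the neutral label. These sets have three properties.
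\begin{enumerate}[(G1)]
\item Every site adjacent to $E_+\setminus C_+$ belongs to $E_+$. Hence any plaquette meeting $E_+\setminus C_+$ is contained in $E_+$. The same holds for $E_0$ and $C_0$.
\item The sets $E_+$, $E_0$ and $\bigcup\cF$ are at mutual distance at least $\ell$.
\item $E_0\subset\Lambda$.
\end{enumerate}
The first holds by construction. The second follows from Lemma \ref{lem:label}(ii), and from the fact that the bad blocks of $\G$ are at distance at least $4$ from its complement. For the third, blocks outside $\Lambda$ have $\Phi=1$, so $\hat Q\subset\Lambda$ for every neutral $Q$. Thus $C_0\subset\Lambda$. Since $E_0$ is finite, (G1) prevents the connected set $\Lambda^c$ from meeting it.

We now bound the total weight of the configurations with these data, by a sequence of changes in \eqref{eq:weight}.

\smallskip\noindent
$\bullet$ \emph{Step 2: screening.}
Each neutral wall has $\Phi\le3\eta$. By \eqref{eq:n},
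\[
\prod_{v\in C_0}g(\s_v)\le\exp\Bigl(p\sum_{v\in C_0}\s_v\Bigr)\le\exp\bigl(C\eta\log(1/\eta)X\bigr).
\]
At this price we replace $g$ by $1$ on $C_0$. We then forget all constraints except the following: the spins on $C_+\cup\Lambda^c$ are fixed, and the cubes of $\cF$ are mixed. These constraints do not involve the spins of $E_0$.

Apply Lemma \ref{lem:screen} to the neutral walls one after another. Each time, take for $\mathcal P$ the plaquettes that meet the wall and have not yet been modified. This replaces $\pi(s_v)$ by $1/2$ for every plaquette meeting $C_0$, at a total price $\exp\bigl(C(K^{-1}+\eta^2)X\bigr)$.

\smallskip\noindent
$\bullet$ \emph{Step 3: the neutral region.}
By (G1), every unmodified plaquette that meets $E_0$ is contained in $E_0\setminus C_0$. Let $F\subset E_0$ be the set of their indices. Sum over the spins in $E_0\setminus C_0$ and use Lemma \ref{lem:basic}(ii), with $(\beta^*,h^*)=(\beta,h)$. We may replace $g$ by $1$ on $E_0\setminus C_0$, and $\pi$ by $1/2$ on $F$, at the price
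\[
Z_{-F}\le e^{f|E_0|}.
\]
All sites of $E_0$ are now passive. There are at most $CX$ sites $v\notin E_0$ whose plaquette meets $C_0$. We make them passive using $g\le1+p$.

\smallskip\noindent
$\bullet$ \emph{Step 4: the plus region.}
Let $E=(E_+\setminus C_+)\cap\Lambda$, and write the factor of each $v\in E_+$ as $p^{s_v}t^{\xi_v}$. By (G1), the spins of $E$ appear only in these factors. By Lemma \ref{lem:basic}(i), the sum over $\s_E$ of the terms that involve them is at most $e^{f|E|}$.

After this summation we set the spins of $E$ equal to $1$, so that all spins of $E_+$ are fixed. For $v\in E_+$, let $g_v$ be the indicator of the fixed value of $\s_v$.
\begin{itemize}
\item If $B_v\subset E_+$, what remains of the factor of $v$ is at most $1$. We take for $\pi_v$ the point mass at the fixed value of $s_v$.
\item Otherwise $v\in C_+$ and $B_v\cap E=\emptyset$. We keep $\pi_v=\pi$ and pay a factor $1+p$.
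\end{itemize}
The $O(N^{d-1})$ sites outside $\Lambda\cup E_+$ have fixed spins, and are also made passive at a price $1+p$ each.

\smallskip\noindent
$\bullet$ \emph{Step 5: the contours.}
We are left with a weighted system whose active sites lie in the blocks of $\G$. By (G2), the cubes of $\cF$ are active. By (G1), every site of $\partial A$ is within distance $2$ of the surface of a wall or of $\Lambda$. Therefore
\[
p|A|\le2K\log(1/\eta)X,\qquad|\partial A|\le CX+O(N^{d-1}).
\]
Apply Proposition \ref{prop:cost} and \eqref{eq:F}, and collect all the factors. Since $f\ge0$ and $|E|+|E_0|\le|\Lambda|$, the logarithm of $Z_\Lambda\,\mu_\Lambda^+(\G_r=\G)$ is at most
\[
f|\Lambda|+O(N^{d-1})+\Bigl(C\eta\log\frac1\eta+\frac CK+o(1)-c_1\eta^{1-1/d}\Bigr)X .
\]
For $\eta$ small, then $K$ large, then $\beta$ large, the bracket is at most $-c_1\eta^{1-1/d}/2$. Since $|\Lambda|^{-1}\log Z_\Lambda\to f$, the proposition holds with $\tau=c_1\eta^{1-1/d}\ell^{d-1}/2$.
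\end{proof}

\subsection{Conclusion of the proof}
Every component of $\G_r$ has at least $r$ blocks, and at most $C^k$ connected sets of $k$ blocks contain a given block. For large $\beta$, Proposition \ref{prop:peierls} thus gives
\[
\log\mu_\Lambda^+\bigl(e^{\tau|\G_r|/2}\bigr)\le\omega_NN^d+CN^d\sum_{k\ge r}C^ke^{-\tau k/2}\le\bigl(\omega_N+e^{-\tau r/4}\bigr)N^d .
\]
Apply Jensen's inequality, divide by $N^d$ and let $N\to\infty$. The event $Q\in\G_r$ is local, so by (F1)
\[
\mu^+(Q\in\G_r)\le e^{-\tau r/4}\qquad\text{for every block $Q$ and every }r\ge1 .
\]
Hence all contours are finite almost surely. Moreover, a given block lies in some $\bar\Delta$ with probability at most
\[
\sum_{r\ge1}(2r+1)^de^{-\tau r/4}=o(1).
\]
By Lemma \ref{lem:label}(i), two given blocks are good and of the same type with probability $1-o(1)$, uniformly in their distance. Since $\mu^+$ is mixing,
\[
\mu^+(Q\text{ is plus})\,\mu^+(Q\text{ is neutral})=o(1),\qquad\mu^+(Q\text{ is bad})=o(1).
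\]
Now $m^+=\mu^+(M(\hat Q))$. It follows that either $m^+\ge1-2\eta-o(1)$ or $m^+\le\eta+o(1)$. Lemma \ref{lem:rel} excludes the second case. As $\eta$ is arbitrarily small, $m^+\to1$.

The other three limits in Theorem \ref{thm1} follow from Lemma \ref{lem:rel}. Non-differentiability and the bounds for $h\ne h_c$ follow from (F2) and convexity.\qed

\section{Proof of Proposition \ref{prop:cost}}\label{sec:cost}

Put $a=\e/(40d)$, $L=L_\e$ and $\delta=pL\in(a/4,a/2]$. Choose $\gamma\in(0,1)$ with $\sH(\gamma/2)\le a^2/16$. A segment of length $R$ is \emph{ordered} if its magnetisation is at least $1-\gamma$. For a segment $I$ of length $W$, let
\[
\iota(I)=\Bigl(\sum_{u\in I}\s_u-R\cdot\#\{\text{ordered segments contained in }I\}\Bigr)^+ .
\]
This is the part of the total spin of $I$ that ordered segments do not account for.

\subsection{Transfer operators on strips}
Let $i\ne j$ and $w\in\{R,W\}$. An \emph{$(i,j)$-strip} of width $w$ is the union of all translates along $\vec e_j$ of one $i$-segment of length $w$. These translates are its \emph{rows}. The strips partition $\bbZ^d$, and we order them lexicographically by their positions. By \eqref{eq:B}, if $v$ belongs to a strip, then $B_v$ is contained in that strip and the earlier ones.

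Fix a strip and freeze the spins in the earlier strips. Encode the variables $\xi$ and $s$ on its $y$-th row as elements $\xi^{(y)}$ and $s^{(y)}$ of $\mathbb F_2[z]/(z^w)$. Then
\[
s^{(y)}=(1+z)\,\xi^{(y)}+b(z)\,\xi^{(y-1)}+c^{(y)} .
\]
Here $c^{(y)}$ depends only on the frozen spins. The polynomial $b(z)$ is $1+z$ if $\vec e_i+\vec e_j\in B_*$, and $1$ otherwise. In both cases it is invertible. Thus $\xi^{(y)}$ is obtained by applying an affine bijection to $\xi^{(y-1)}$ and then adding $(1+z)^{-1}s^{(y)}$.

Since $(1+z)^{-1}=1+z+z^2+\cdots$, a defect at position $x\in[w]$ flips all the spins at positions $x,\dots,w$. Denote this flip, and the corresponding operator, by $D_x$. The transfer operator of row $y$ on $\ell^2(\{-1,1\}^w)$ is
\[
T_y=G_yP_yU_y,\qquad P_y=\prod_{x\in[w]}\bigl(\pi_x(0)+\pi_x(1)D_x\bigr),
\]
where $U_y$ is a permutation and $G_y$ is multiplication by $\prod_xg_x(\s_x)$.

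The sum over the spins of the strip is a matrix element of $\prod_yT_y$ between two unit point masses. Summing over the strips from the last to the first, we obtain the following bound.

\smallskip\noindent
(T) \emph{The total weight is at most the product, over all rows of all strips, of the norms $\|T_y\|$, each maximised over the frozen spins. One may also insert nonnegative factors depending on disjoint groups of consecutive rows of a strip. The norms in each group are then replaced by the norm of the corresponding modified product.}
\smallskip

Clearly $\|P_yU_y\|\le1$. So a row of passive sites has $\|T_y\|\le1$. A row containing both kinds of sites has $\|T_y\|\le e^{pw}$, and it contains a site of $\partial A$. All such rows together contribute at most
\begin{equation}\label{eq:irr}
e^{pW|\partial A|}=e^{o(1)|\partial A|}.
\end{equation}

\subsection{Active rows}

\begin{lemma}\label{lem:row}
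For a row of active sites, $\|T_y\|\le e^{o(1)pw}$. If $w=W$, the same bound holds for $e^{\gamma p\iota}T_y$.
\end{lemma}

\begin{proof}
Let $V=\sum_u\s_u$ if $w=R$, and $V=\sum_u\s_u+\gamma\iota$ if $w=W$. All kernels are nonnegative and $g(\s)\le e^{p\s}$, so it suffices to bound $\|e^{pV}P_y\|$. In operator norm,
\[
e^{pV}P_y=1+pH+O(p^2w^2),\qquad H=\sum_{x\in[w]}D_x+V-w .
\]
The operator $H$ is symmetric, $\|H\|\le4w$, and $pw=o(1)$. It is therefore enough to show that the largest eigenvalue of $H$ is at most $o(w)$.

Extend $\s$ by zero outside $[w]$. Let $\Av_k$ denote the average over the powers of two $k\in(w^{1/2},w^{3/4}]$, of which there are at least $J$. Let $m_k^+(x)$ and $m_k^-(x)$ be the averages of $\s$ over $[x,x+k)$ and $[x-k,x)$. Put
\[
\theta_x=\Av_k\,m_k^+m_k^-,\qquad\alpha_x=\Av_k\,(m_k^+)^2,\qquad e_x=\Av_k\,(m_k^+-m_k^-)^2 .
\]
By the Cauchy--Schwarz inequality, $|\theta_x-\alpha_x|\le\sqrt{e_x}$.

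The function $m_k^+-m_k^-$ is the convolution of $\s$ with a kernel whose Fourier transform, at a frequency $|\omega|\le\pi$, has modulus
\[
\frac{2\sin^2(k\omega/2)}{k|\sin(\omega/2)|}\le C\min\Bigl(k|\omega|,\frac1{k|\omega|}\Bigr).
\]
The squares of these quantities have a bounded sum over dyadic $k$. By Plancherel's identity, for every configuration,
\begin{equation}\label{eq:LP}
\sum_xe_x\le Cw/J .
\end{equation}

We now use a Schur test. Let $\zeta=J^{-1/4}$ and define
\[
\phi_x=\begin{cases}\zeta&\text{if }\theta_x>\zeta,\\ 1&\text{if }|\theta_x|\le\zeta,\\ 1/\zeta&\text{if }\theta_x<-\zeta.\end{cases}
\]
The flip $D_x$ changes the sign of $m_k^+(x)$ and preserves $m_k^-(x)$. Hence $\phi_x(D_x\s)=1/\phi_x(\s)$. For every real function $F$,
\[
\langle F,D_xF\rangle\le\frac12\sum_\s\bigl(\phi_x(\s)F(\s)^2+\phi_x(D_x\s)F(D_x\s)^2\bigr)=\langle F,\phi_xF\rangle .
\]
It remains to prove the pointwise bound
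\begin{equation}\label{eq:point}
\sum_{x\in[w]}\phi_x(\s)+V(\s)\le(1+o(1))w .
\end{equation}

For a given $\s$ we can write $V=\sum_uv_u$, where
\[
v_u=(1+\gamma')\s_u-\gamma'\,\mathbf 1(u\text{ lies in an ordered segment})
\]
and $\gamma'\in\{0,\gamma\}$, with $\gamma'=0$ when $w=R$. Extend $v$ by zero, and let $\bar v_x=\Av_k\,k^{-1}\sum_{x\le u<x+k}v_u$. Then
\[
V\le\sum_{x\in[w]}\bar v_x+Cw^{3/4},\qquad\bar v_x\le2\sqrt{\alpha_x},\qquad\bar v_x\le1+o(1).
\]
Only the last bound needs comment, and only when $\gamma'=\gamma$. The average of $v$ over an ordered segment is at most $1$. Over any other segment of length $R$ it is at most $(1+\gamma)(1-\gamma)\le1$. A window of length $k>R^2$ contains at most two incomplete segments, and the bound follows.

Suppose that $e_x\le\zeta^2$, so that $\theta_x\ge-\zeta$. If $\theta_x>\zeta$, then $\phi_x+\bar v_x\le\zeta+1+o(1)$. Otherwise $\alpha_x\le2\zeta$, and $\phi_x+\bar v_x\le1+2\sqrt{2\zeta}$. By \eqref{eq:LP}, at most $Cw/(J\zeta^2)$ positions have $e_x>\zeta^2$. Together they contribute at most $Cw/(J\zeta^3)=C\zeta w$. This proves \eqref{eq:point}.
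\end{proof}

A \emph{tile} is a set of $L$ consecutive rows in a strip of width $R$. It is \emph{transitional} if it contains an ordered row but has magnetisation at most $1-a$. The next lemma is the source of the surface tension.

\begin{lemma}\label{lem:tile}
Consider a tile of active sites. For large $\beta$, the product of its transfer operators, restricted to transitional configurations, has norm at most $e^{-a^2R/20}$.
\end{lemma}

\begin{proof}
On a transitional tile, the product of the factors $g$ is at most $e^{\delta R(1-a)}$. We bound it by this constant. We then sum over the position $k\in[L]$ of an ordered row and over its configuration $\chi$, which has at most $e^{R\sH(\gamma/2)}$ values. Each term is a rank one operator $\Pi''|\chi\rangle\langle\chi|\Pi'$, where $\Pi'$ and $\Pi''$ are products of $k$ and $L-k$ operators $P_yU_y$.

A product of $k$ such operators applies a bijection and then adds the random vector $\sum_{y=1}^kA_ys^{(y)}$. The matrices $A_y$ are invertible, and the entries of the $s^{(y)}$ are independent with law $\pi$. So all rows and columns of the product have the same $\ell^2$ norm as the law $\nu$ of this vector. By Parseval's identity and Lemma \ref{lem:av},
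\[
\|\nu\|_2^2=2^{-R}\sum_{\alpha\in\mathbb F_2^R}t^{2\sum_y|A_y^{\mathsf T}\alpha|}\le\Bigl(\frac{1+t^{2k}}2\Bigr)^R\le e^{-2R(pk-p^2k^2)} .
\]
In the last step we used $t\le e^{-2p}$ and $\cosh x\le e^{x^2/2}$. The bound also holds for $k=0$.

Each rank one term therefore has norm at most $e^{-R(\delta-\delta^2)}$. The total norm is at most
\[
L\exp\bigl(-R\,[\,\delta a-\delta^2-\sH(\gamma/2)\,]\bigr)\le Le^{-a^2R/16}.
\]
Since $\log L\le\beta=o(R)$, the lemma follows.
\end{proof}

\subsection{The structure of a mixed cube}
For $j\ge2$, a \emph{$j$-slice} of an $\e$-cube is an $L\times L$ cross section parallel to $\vec e_1$ and $\vec e_j$. It is partitioned into $L/R$ tiles of $(1,j)$-strips, and also into $L/R$ tiles of $(j,1)$-strips.

\begin{claim}\label{claim}
If a $j$-slice is $10a$-mixed, then one of the following holds, for $(i,i')=(1,j)$ or for $(i,i')=(j,1)$.
\begin{enumerate}[(a)]
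\item The sum of $\iota$ over its $i$-segments of length $W$ is at least $5a^2L^2$.
\item At least a fraction $5a^2$ of its $(i,i')$-tiles are transitional.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that all four alternatives fail. Since $\Phi\ge10a$, ordered $1$-segments cover at least a fraction $10a-5a^2$ of the slice. At least that fraction of the $(1,j)$-tiles then contain an ordered row. So a fraction at least $10a-10a^2\ge5a$ of these tiles have magnetisation greater than $1-a$.

The latter tiles consist of at least $5aL$ lines in direction $\vec e_j$. By averaging, on one of these lines the total spin minus the sum of $\iota$ is at least $(1-2a)L$. Thus a fraction at least $1-2a$ of the length $R$ segments of this line are ordered.

These segments are rows of distinct $(j,1)$-tiles. Hence a fraction at least $1-2a-5a^2\ge1-3a$ of the $(j,1)$-tiles have magnetisation greater than $1-a$. The slice then has $\Phi\ge M\ge1-7a$, a contradiction.
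\end{proof}

Now take an $\e$-mixed $\e$-cube. For $x\in[L]^{d-1}$, let $F(x)\in[0,1]$ be the order parameter of the line in direction $\vec e_1$ with transverse coordinates $x=(x_2,\dots,x_d)$. Let $x$ be uniform, and let $F_j$ be the average of $F$ over $x_j$. Then $F_j$ is the order parameter of a $j$-slice. The Efron--Stein inequality \cite{ES} states that $\Var F\le\sum_j\bbE\Var_jF$, where $\Var_j$ is the variance in $x_j$ alone. Therefore
\[
\frac\e2\le\bbE F\,(1-\bbE F)=\Var F+\bbE[F(1-F)]\le\sum_{j=2}^d\bbE[F_j(1-F_j)] .
\]
If, for every $j$, less than a fraction $10a$ of the $j$-slices were $10a$-mixed, the right hand side would be at most $20a(d-1)<\e/2$. So for some $j$ at least $10aL^{d-2}$ slices are $10a$-mixed. A quarter of them satisfy the same alternative of Claim \ref{claim}. Hence, for some pair $(i,i')$, the cube satisfies one of the following.
\begin{enumerate}[(A)]
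\item The sum of $\iota$ over its $i$-segments of length $W$ is at least $a^3L^d$.
\item At least $a^3L^{d-1}/R$ of its $L^{d-1}/R$ tiles of $(i,i')$-strips are transitional.
\end{enumerate}

\subsection{Conclusion of the proof}
If $\cF=\emptyset$, the proposition follows from (T), \eqref{eq:irr} and Lemma \ref{lem:row}. Otherwise some subfamily $\cF'$ of at least $|\cF|/(4d)$ cubes satisfies the same alternative with the same pair $(i,i')$. We fix these choices, at a price $4d\,2^{|\cF|}$.

In case (A), bound the indicator of the event by
\[
\exp\Bigl(\gamma p\sum\iota(I)-\gamma pa^3L^d|\cF'|\Bigr),
\]
where the sum runs over the $i$-segments of the cubes in $\cF'$. Apply (T) with $(i,i')$-strips of width $W$. By Lemma \ref{lem:row} and \eqref{eq:irr}, the weight is at most
\[
\exp\bigl(o(1)(p|A|+|\partial A|)-\gamma a^3\delta L^{d-1}|\cF'|\bigr).
\]

In case (B), also fix the set of transitional tiles, at a price $2^{L^{d-1}/R}=e^{o(1)L^{d-1}}$ for each cube. Apply (T) with $(i,i')$-strips of width $R$. Use Lemma \ref{lem:tile} on the chosen tiles and Lemma \ref{lem:row} on the other active rows. The weight is at most
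\[
\exp\bigl(o(1)(p|A|+|\partial A|)-(a^5/20-o(1))L^{d-1}|\cF'|\bigr).
\]
Since $L\ge a/(4p)$, both cases give the required bound.\qed

\section{Proof of Theorem \ref{thm2}}

We recall the reduction of \cite{Ga}. Take a cube $\Lambda$, set both replicas equal to $1$ outside it, and keep only the plaquettes $B_v$ with $v\in\Lambda$. This choice does not affect the pressure. The map $\s_\Lambda\mapsto(s_v)_{v\in\Lambda}$ is triangular in the lexicographic order, so it is a bijection.

Put $\tilde\s_v=\s_v\s'_v$, and sum over $\s$ with $\tilde\s$ fixed. Each plaquette contributes
\[
2\cosh\Bigl(\frac\beta2\bigl(1+[\tilde\s]_{B_v}\bigr)\Bigr)=2\cosh\beta\;e^{-\tilde\beta s_v(\tilde\s)},\qquad\tilde\beta=\log\cosh\beta .
\]
Therefore
\[
f_2(\beta,\lambda)=f(\tilde\beta,\lambda)+\frac\lambda2+\log(2\cosh\beta).
\]
We have $\tilde\beta\to\infty$ as $\beta\to\infty$, and
\[
h_c(\tilde\beta)=\log\frac{\cosh\beta+1}{\cosh\beta-1}=2h_c(\beta)=\lambda_c .
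\]
So the one sided derivatives of $2f_2(\beta,\cdot)$ at $\lambda_c$ are the magnetisations $m^\pm$ at inverse temperature $\tilde\beta$. The theorem follows from Theorem \ref{thm1} and (F2).\qed

\appendix
\section{}

\subsection{Proof of Lemma \ref{lem:basic}}
(i) Each factor of the weight is a positive multiple of $1+\tanh(h/2)\s_v$ or of $1+\tanh(\beta/2)[\s]_{B_v}$. After expanding and summing over $\s_E$, we get a polynomial in the outside spins with nonnegative coefficients. It is largest when all these spins equal $1$. This is the first inequality.

For the second, note that $Z_{E\setminus\{v\}}/Z_E=\mu_E^+(\s_v=1)$. Adding the sites of $E$ in lexicographic order $\preceq$ gives
\[
\log Z_E=\sum_{v\in E}-\log\mu^+_{\{u\in E:\,u\preceq v\}}(\s_v=1).
\]
By (F1), each term is at most the increasing limit $f'$ of $-\log\mu_V^+(\s_0=1)$ as $V\uparrow\{u\preceq0\}$. When $E$ is a large cube, all but a vanishing fraction of the terms are close to $f'$. Hence $f'=f(\beta,h)$, and the inequality follows.

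(ii) Expand the product over $F$. A subset $\alpha\subset F$ contributes
\[
\tanh(\beta/2)^{|\alpha|}\tanh(h/2)^{|\partial\alpha|},
\]
where $\partial\alpha$ is the set of sites lying in an odd number of the plaquettes $B_v$, $v\in\alpha$. The set $-\partial\alpha$ is exactly the set of defects of the configuration whose minus spins are $-\alpha$. This proves the identity. Taking large cubes, and using $1+\tanh(x/2)=2/(1+e^{-x})$, gives \eqref{eq:dual}.\qed

\subsection{Proof of Lemma \ref{lem:label}}
We use the following fact \cite{Ti}. If $d\ge2$, and a finite subset of $\bbZ^d$ and its complement are both connected, then the set of outside sites adjacent to it is connected.

Apply this to $\bar\Delta$. The outside blocks adjacent to $\bar\Delta$ are adjacent to $\Delta$. They therefore belong to no contour, and are good. So any path of blocks with endpoints outside $\bar\Delta$ can be rerouted around $\bar\Delta$ through blocks that belong to no contour. Doing this for each contour that the path meets proves (i).

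For (ii), call \emph{marked} the blocks outside $\G_r$ that are adjacent to $\G_r$ or very far from the minus spins. Marked blocks belong to no contour. If $\Delta$ has diameter less than $r$, then so does $\bar\Delta$. Hence $\bar\Delta$ contains no marked block, because a block adjacent to a contour of $\G_r$ forms with that contour a connected set of diameter at least $r$ avoiding $\Delta$.

By rerouting, two marked blocks in the same component of the complement of $\G_r$ are joined by a path of good blocks. They thus have the same type, which we use as the label of the component. The infinite component receives the label plus.

Finally, suppose that two blocks with different labels are at distance at most $3$. A shortest path between them contains two marked blocks of different types. All blocks within distance $3$ of a marked block are good, and adjacent good blocks have the same type. This is a contradiction.\qed

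\end{document}
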